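\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorems 1 and 2, restated}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\vecdisc}{vecdisc}
\DeclareMathOperator{\hvecdisc}{hvecdisc}

\title{Approximating Hereditary Discrepancy via Greedy Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{hereditary discrepancy} of a matrix measures how well every
subset of its columns can be balanced by signs. Nikolov and Talwar (2013)
showed that, for a matrix with $m$ rows, it can be approximated in
polynomial time within a factor of $O(\log^{3/2} m)$, that its vector
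relaxation can be approximated within $O(\log m)$, and that a submatrix
witnessing the lower bound can be found. We give a short proof of all three
statements from first principles. It uses no convex duality, and it does not
invoke Banaszczyk's theorem, the vector Koml\'os theorem, or the restricted
invertibility principle. The algorithm is simpler as well: in place of a
convex program, it runs Gram--Schmidt with column pivoting $O(\log m)$
times, doubling the weights of some rows between runs.
\end{abstract}

\section{Introduction}

Discrepancy theory asks how evenly a collection of objects can be split in
two, when evenness is judged by many tests at once. If the objects are the
columns of an $m\times n$ real matrix $A$ and the tests are its rows, the
best possible split is measured by
\[
  \disc(A)=\min_{\varepsilon\in\{-1,1\}^n}\|A\varepsilon\|_\infty .
\]
This number is hard even to estimate~\cite{CNN}. A more stable one is the
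hereditary discrepancy $\herdisc(A)=\max_{S\subseteq[n]}\disc(A|_S)$, where
$A|_S$ consists of the columns indexed by $S$. It controls the error of
rounding fractional solutions of linear systems~\cite{LSV}, and, although it
is a maximum of exponentially many hard minimization problems, it admits a
polylogarithmic approximation~\cite{NTZ}.

Allowing unit vectors $x_1,\dots,x_n$ of a Euclidean space in place of signs
gives the relaxations
\[
  \vecdisc(A)=\min_{x_1,\dots,x_n}\max_{i\in[m]}
     \Bigl\|\sum_j A_{ij}x_j\Bigr\|_2,
  \qquad
  \hvecdisc(A)=\max_{S\subseteq[n]}\vecdisc(A|_S).
\]
Signs are unit vectors in $\R$, so $\hvecdisc(A)\le\herdisc(A)$.

\paragraph{Results and Techniques.}
We give a new proof of the main results of Nikolov and Talwar~\cite{NT}.

\begin{theorem}\label{thm:vec}
A deterministic polynomial time algorithm computes from $A$ a number $\alpha$
and a set $S\subseteq[n]$ with
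$\alpha\le\vecdisc(A|_S)\le\hvecdisc(A)\le O(\log m)\,\alpha$.
\end{theorem}

\begin{theorem}\label{thm:her}
The same number satisfies
$\alpha\le\herdisc(A)\le O(\log^{3/2}m)\,\alpha$.
\end{theorem}

As in~\cite{NT}, the certificate for the upper bounds is an ellipsoid $E$
that contains the columns of $A$ and has small
$\|E\|_\infty=\max_{y\in E}\|y\|_\infty$. We also recover the
characterization of $\hvecdisc(A)$, up to $O(\log m)$, by the least such
width. The proof differs in three places.

First, we turn an ellipsoid into signs by working with convex
\emph{functions} instead of convex bodies. Each column is absorbed by an
operation on convex functions that does not increase their Gaussian mean,
and this can be checked on one line at a time. The vector colorings come
from a product of reflections.

Second, we never look for the best ellipsoid, so there is no dual to
analyze. Greedy Gram--Schmidt gives an ellipsoid that is narrow in most
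coordinate directions, and reweighting the rows takes care of the rest. The
width is governed by the pivots, which are read off from actual columns of
$A$.

Third, we find the witness $S$ among those pivot columns. After discarding
columns that lie close to the span of the others, we make a single pass in
which a threshold rule keeps or discards each column.

\paragraph{Comparison with Related Works.}
The proof in~\cite{NT} dualizes the ellipsoid problem to a weighted nuclear
norm, groups singular values by scale, and applies a weighted form of
restricted invertibility~\cite{BT,SS}. Its upper bounds rest on theorems of
Banaszczyk~\cite{Bana} and Nikolov~\cite{Nik}. The simplest treatment known
to us is that of Matou\v{s}ek, Nikolov and Talwar~\cite{MNT}; see
also~\cite[Chapter~7]{BN}. They identify the least width with the $\gamma_2$
norm and replace restricted invertibility by the Cauchy--Binet formula and
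the determinant bound of~\cite{LSV}. Their argument still needs the nuclear
norm dual, Banaszczyk's theorem and a semidefinite program. It bounds
$\herdisc$ rather than $\hvecdisc$ from below, and it obtains its submatrix
by averaging. The proof below needs none of these tools and gives the full
statement. The idea of passing through a determinant, and the dependence on
the rank in our bounds, are already in~\cite{MNT}.

The operation in Lemma~\ref{lm:transform} is Banaszczyk's
transform~\cite{Bana}, applied to all sublevel sets at once. That transform
also drives the solution of the Koml\'os conjecture by Guo, Fang and Lu, and
our use of Jensen's inequality parallels the use of the mean in the
elementary version by Karingula and Lovett~\cite{KL}. The statement of
Lemma~\ref{lm:signs} is not new. Up to the constant, it follows from any
construction of subgaussian signings~\cite{BDGL,AA,GSZ} and Gaussian
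comparison in convex order~\cite{ST}; see also~\cite{Erc}. What we add is the
one-dimensional proof, in which a loss on the low sublevel sets is repaid on
the high ones. Lemma~\ref{lm:reflect} is Nikolov's theorem. Our proof is a
deterministic analogue of the fixed point walks of~\cite{LSS,CGRT}, and a
different direct proof appears in~\cite{DGLN}.

Column pivoting is classical~\cite{BG}, and greedy bases have been analyzed
through determinants in approximation theory~\cite{DPW}. Weight doubling is
used as in Clarkson's algorithm~\cite{Cla}. Lemma~\ref{lm:pass} is a
restricted invertibility statement of the kind studied in~\cite{BT,NY}. Its
potential is inspired by the barrier method of Spielman and
Srivastava~\cite{SS}, but here the barrier never moves and the columns may
be taken in any order.

\section{Preliminaries}

Throughout, $A$ has columns $a_1,\dots,a_n$, column space $W$, and rank
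$r\ge1$ (the zero matrix is trivial). We write
\[
  H=1+\tfrac12+\dots+\tfrac1r\le 1+\ln m .
\]
An \emph{ellipsoid} is a set $E=\{Fv:\|v\|_2\le1\}$, where $F$ is an
$m\times d$ matrix of rank $d$. Thus $\|E\|_\infty$ is the largest Euclidean
norm of a row of $F$. We allow $d<m$. This does not affect the infimum of
the widths, since a flat ellipsoid can be thickened slightly.

The letter $g$ denotes a standard Gaussian vector in $\R^d$. We use the
usual bound $\Ex\max_{i\le m}|\xi_i|\le\sigma\sqrt{2\ln 2m}$ for centered
Gaussian variables $\xi_i$ of variance at most $\sigma^2$.

For a symmetric matrix $G$, we let $G_J$ be the principal submatrix on the
index set $J$, with $\det G_\emptyset=1$. We also use two textbook formulas.
Let $M\succ0$ and $R=M^{-1}$.
\begin{itemize}
\item[(I)] Deleting row and column $j$ of $M$ multiplies its determinant by
  $R_{jj}$, and changes each remaining $R_{ii}$ to $R_{ii}-R_{ij}^2/R_{jj}$.
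\item[(II)] If $\delta>0$ and $\delta R_{jj}<1$, then subtracting $\delta$
  from $M_{jj}$ leaves $M$ positive definite, and changes each $R_{ii}$ to
  $R_{ii}+\delta R_{ij}^2/(1-\delta R_{jj})$.
\end{itemize}
The first is Cramer's rule together with block inversion, and the second is
the Sherman--Morrison formula.

\section{Upper Bounds from an Ellipsoid}

We show here that any ellipsoid containing the columns bounds both kinds of
hereditary discrepancy. The lemmas treat the case of a ball, first for vector
colorings and then for signs.

\begin{lemma}\label{lm:reflect}
If $v_1,\dots,v_n\in\R^d$ have norm at most $1$, then there are unit vectors
$x_1,\dots,x_n\in\R^{d+1}$ such that $\sum_j v_jx_j^\top$ has operator norm
at most $1$.
\end{lemma}
\begin{proof}
Let $Q_0$ be any $d\times(d+1)$ matrix with orthonormal rows. Given such a
matrix $Q_{j-1}$, choose a unit vector $x_j$ with $Q_{j-1}x_j=v_j$, by adding
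a suitable kernel vector to $Q_{j-1}^\top v_j$. Then
$Q_j=Q_{j-1}(I-2x_jx_j^\top)=Q_{j-1}-2v_jx_j^\top$ again has orthonormal
rows. Hence $\sum_jv_jx_j^\top=\frac12(Q_0-Q_n)$ has operator norm at
most~$1$.
\end{proof}

Call $f:\R^d\to\R$ \emph{admissible} if it is convex, Lipschitz, and tends to
$+\infty$ at infinity. Every norm is admissible.

\begin{lemma}\label{lm:transform}
Let $f$ be admissible and $\|v\|_2\le1/5$. Then
\[
  f^v(z)=\min_{|t|\le2}\ \max\bigl\{f(z+(t-1)v),\ f(z+(t+1)v)\bigr\}
\]
is admissible, $f^v(z)\ge\min\{f(z-v),f(z+v)\}$ for all $z$, and
$\Ex f^v(g)\le\Ex f(g)$.
\end{lemma}
\begin{proof}
The maximum is jointly convex in $(z,t)$, so $f^v$ is convex. It is Lipschitz
and differs from $f$ by a bounded amount, so it is admissible. For $|t|\le2$
the interval $[t-1,t+1]$ contains $-1$ or $1$, and a convex function on an
interval is largest at an endpoint. This gives the pointwise bound.

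For the last claim, assume $v\neq0$ and condition on the component $z$ of $g$
orthogonal to $v$. Then $g=z+sv$, where $s$ has density at most
$\|v\|_2/\sqrt{2\pi}<1/12$. Let $\phi(s)=f(z+sv)$ and $\psi(s)=f^v(z+sv)$,
and let $s_0$ minimize $\phi$. By convexity,
$\Delta(s)=\phi(s+1)-\phi(s-1)$ is continuous and nondecreasing, and
$\Delta(s_0-1)\le0\le\Delta(s_0+1)$. So $\Delta(b)=0$ for some $b$ with
$|b-s_0|\le1$. Put $h=\phi(b\pm1)-\phi(s_0)\ge0$.
\begin{itemize}
\item If $|s-b|\le2$, then $t=b-s$ gives
  $\psi(s)\le\phi(s_0)+h\le\phi(s)+h$.
\item If $s>b+2$, then $t=-2$ gives $\psi(s)\le\phi(s-1)$, because
  $\Delta(s-2)\ge0$. Since $\phi$ rises by $h$ from its minimum over the
  interval $[s_0,b+1]$, of length at most $2$, its slope beyond $b+1$ is at
  least $h/2$. Hence $\psi(s)\le\phi(s)-h/2$. The case $s<b-2$ is symmetric.
\end{itemize}
The event $|s-b|\le2$ has probability at most $1/3$. Therefore
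$\Ex[\psi(s)-\phi(s)]\le\frac13h-\frac23\cdot\frac h2=0$, and we average
over~$z$.
\end{proof}

\begin{lemma}\label{lm:signs}
If $f$ is admissible and $v_1,\dots,v_n$ have norm at most $1/5$, then
$f(\sum_j\varepsilon_jv_j)\le\Ex f(g)$ for some
$\varepsilon\in\{-1,1\}^n$.
\end{lemma}
\begin{proof}
Let $f_0=f$ and $f_j=(f_{j-1})^{v_j}$. By Lemma~\ref{lm:transform}, applied
$n$ times on each side of Jensen's inequality,
\[
  \min_\varepsilon f\Bigl(\sum_j\varepsilon_jv_j\Bigr)
  \le f_n(0)\le\Ex f_n(g)\le\Ex f(g).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:ub}
If an ellipsoid $E$ contains the columns of $A$, then
$\hvecdisc(A)\le\|E\|_\infty$ and
$\herdisc(A)\le5\sqrt{2\ln2m}\,\|E\|_\infty$.
\end{theorem}
\begin{proof}
The hypothesis passes to every $A|_S$, so it suffices to bound $\vecdisc(A)$
and $\disc(A)$. Let $F$ define $E$, and write $a_j=Fv_j$ with
$\|v_j\|_2\le1$. For the vectors $x_j$ of Lemma~\ref{lm:reflect},
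$\sum_jA_{ij}x_j^\top$ is row $i$ of $F$ multiplied by $\sum_jv_jx_j^\top$,
so its norm is at most $\|E\|_\infty$. Lemma~\ref{lm:signs}, for the norm
$f(z)=\|Fz\|_\infty$ and the vectors $v_j/5$, gives signs with
$\|A\varepsilon\|_\infty\le5\,\Ex\|Fg\|_\infty
\le5\sqrt{2\ln2m}\,\|E\|_\infty$.
\end{proof}

\section{Lower Bounds from Greedy Orthogonalization}

It remains to find an ellipsoid and a set of columns whose vector discrepancy
nearly matches its width. Both come from one procedure.

Given positive row weights $p_1,\dots,p_m$ with sum $1$, equip $W$ with the
inner product $\langle y,z\rangle_p=\sum_ip_iy_iz_i$. In step $k=1,\dots,r$,
a \emph{greedy run} picks a column farthest from the span of those already
picked. Let $\rho_k$ be this distance, and let $u_k$ be the normalized
component of the column orthogonal to that span. Then $u_1,\dots,u_r$ is an
orthonormal basis of $W$, and $\rho_1\ge\dots\ge\rho_r>0$. Define
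\[
  \Lambda(p)=\max_{k\in[r]}\ k\rho_k^2 .
\]

\subsection{Greedy Ellipsoids and Row Weights}

With a greedy run we associate a positive definite quadratic form on $W$, and
a number for each row:
\[
  N_p(y)=\sum_{l=1}^r l\,\langle y,u_l\rangle_p^2,
  \qquad
  c_i=\sum_{l=1}^r\frac{u_l(i)^2}{l}.
\]

\begin{lemma}\label{lm:greedy}
\textup{(a)} $N_p(a_j)\le H\Lambda(p)$ for all $j$.
\textup{(b)} $y_i^2\le c_iN_p(y)$ for all $y\in W$ and all $i$.
\textup{(c)} $\sum_ip_ic_i=H$.
\end{lemma}
\begin{proof}
The greedy choice in step $k$ means that
$\sum_{l\ge k}\langle a_j,u_l\rangle_p^2\le\rho_k^2\le\Lambda(p)/k$. Summing
over $k$ gives (a). Cauchy--Schwarz applied to
$y_i=\sum_l\langle y,u_l\rangle_p\,u_l(i)$ gives (b). Finally, (c) holds
because $\sum_ip_iu_l(i)^2=1$ for each $l$.
\end{proof}

So one run gives an ellipsoid that is narrow in most rows, as counted by $p$.
Averaging a few such forms makes it narrow in every row.

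\begin{lemma}\label{lm:weights}
With $L=6\lceil\log_2 2m\rceil$ greedy runs we can find weights $p$, and an
ellipsoid $E$ containing the columns of $A$, such that
$\|E\|_\infty^2\le8H^2\Lambda(p)$.
\end{lemma}
\begin{proof}
Give every row weight $1$. In each of $L$ rounds, make a greedy run with the
current weights scaled to sum to $1$, call row $i$ \emph{wide} if $c_i>4H$,
and double the weights of the wide rows. By (c), the wide rows carry at most
a quarter of the weight, so a round multiplies the total by at most
$5/4<2^{1/3}$. The final total is at most $m2^{L/3}\le2^{L/2}$. Hence no row
is wide in more than $L/2$ rounds.

Let $N$ be the average of the $L$ forms, let $p$ be the scaled weights of a
round with the largest $\Lambda$, and set
$E=\{y\in W:N(y)\le H\Lambda(p)\}$. By (a), $E$ contains the columns. Summing
(b) over the rounds in which row $i$ is not wide gives
$\frac L2y_i^2\le4H\cdot LN(y)$. Thus $y_i^2\le8H^2\Lambda(p)$ for all
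$y\in E$.
\end{proof}

\subsection{Spectral Lower Bounds via Pruning}

We now show that $\Lambda(p)$ bounds $\hvecdisc(A)^2$ from below, up to a
constant. The first lemma extracts a well-invertible part of a Gram matrix.

\begin{lemma}\label{lm:pass}
Given a $t\times t$ matrix $G\succ0$ and $\delta>0$, we can find
$S\subseteq[t]$ with $G_S\succeq\delta I$ and
$|S|\ge t/2-\delta\tr(G^{-1})$.
\end{lemma}
\begin{proof}
We maintain a set $S$ of kept indices and a set $U$ of undecided ones,
starting from $S=\emptyset$ and $U=[t]$. Let $M$ be $G_{S\cup U}$ with
$\delta$ subtracted from the diagonal entries indexed by $S$. It will remain
positive definite. Let $R=M^{-1}$, take any $j\in U$, and put
\[
  \Phi=\delta\sum_{i\in U}R_{ii},
  \qquad
  q=\delta\sum_{i\in U}\frac{R_{ij}^2}{R_{jj}}\ \ge\ \delta R_{jj}.
\]
\begin{itemize}
\item If $q\ge1/2$, discard $j$. By (I), $\Phi$ falls by exactly $q\ge1/2$.
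\item If $q<1/2$, move $j$ to $S$. Since $\delta R_{jj}<1/2$, formula (II)
  shows that $M$ stays positive definite and that each $R_{ii}$ grows by at
  most $R_{ij}^2/R_{jj}$. So $\Phi$ rises by at most $q<1/2$.
\end{itemize}
After $t$ steps, $M=G_S-\delta I$ and $\Phi=0$. As $\Phi$ started at
$\delta\tr(G^{-1})$, we get
$0\le\delta\tr(G^{-1})+\frac12|S|-\frac12(t-|S|)$.
\end{proof}

\begin{lemma}\label{lm:witness}
From a greedy run with weights $p$ we can find $S\subseteq[n]$ with
$\vecdisc(A|_S)^2\ge\Lambda(p)/48$.
\end{lemma}
\begin{proof}
Let $\Lambda(p)=k\rho_k^2$ and $\nu=\Lambda(p)/3$. Let $J$ index the first
$k$ columns picked, and let $G$ be their Gram matrix with respect to
$\langle\cdot,\cdot\rangle_p$. Then
$\det G=\rho_1^2\cdots\rho_k^2\ge(3\nu/k)^k$.

As long as some $j\in J$ has $\det G_J\le(\nu/|J|)\det G_{J\setminus\{j\}}$,
remove it from $J$. This cannot empty $J$, for then
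$\det G\le\nu^k/k!\le(e\nu/k)^k<(3\nu/k)^k$. So we stop with $t=|J|\ge1$, and
by (I) every diagonal entry of $(G_J)^{-1}$ is less than $t/\nu$.
Lemma~\ref{lm:pass}, for $G_J$ and $\delta=\nu/(4t)$, now gives
$S\subseteq J$ with $G_S\succeq\delta I$ and $|S|\ge t/2-t/4=t/4$. For any
unit vectors $(x_j)_{j\in S}$,
\[
  \max_i\Bigl\|\sum_{j\in S}A_{ij}x_j\Bigr\|_2^2
  \ge\sum_ip_i\Bigl\|\sum_{j\in S}A_{ij}x_j\Bigr\|_2^2
  =\sum_{j,l\in S}G_{jl}\langle x_j,x_l\rangle
  \ge\delta|S|\ge\frac{\nu}{16}.\qedhere
\]
\end{proof}

\section{The Approximation Algorithm}

The algorithm runs Lemma~\ref{lm:weights} and hands the resulting weights to
Lemma~\ref{lm:witness}.

\begin{restated}
A deterministic polynomial time algorithm computes from $A$ a number
$\alpha$, a set $S\subseteq[n]$, and an ellipsoid $E$ containing the columns
of $A$, such that
\begin{gather*}
  \alpha\le\vecdisc(A|_S)\le\hvecdisc(A)\le\|E\|_\infty\le20H\alpha,\\
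  \alpha\le\herdisc(A)\le100H\sqrt{2\ln2m}\;\alpha .
\end{gather*}
It uses $O(mnr\log2m)$ arithmetic operations and comparisons.
\end{restated}
\begin{proof}
Take $p$ and $E$ from Lemma~\ref{lm:weights}, take $S$ from
Lemma~\ref{lm:witness}, and let $\alpha^2=\Lambda(p)/48$. Then
$\alpha\le\vecdisc(A|_S)\le\hvecdisc(A)\le\herdisc(A)$ and
$\|E\|_\infty^2\le384H^2\alpha^2\le(20H\alpha)^2$. The remaining inequalities
are Theorem~\ref{thm:ub}.

Each greedy run takes $O(mnr)$ operations. Finding $S$ takes $O(mr^2)$
operations: one Gram matrix, one inversion, and at most $2r$ rank-one updates
of the inverse. No square roots are needed if we store $\rho_k^2$ and
$\rho_ku_k$, report $\alpha$ by its square, and report $E$ by the sum of
squares that defines it.

For rational $A$, all numbers have polynomial bit length. Indeed, the
unscaled weights are integers of size $O(m^3)$. The Gram--Schmidt residuals
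are given by Cramer's rule in terms of $A$ and these weights. Every matrix we
invert is a principal submatrix of $G$, possibly with the one number $\delta$
subtracted from some diagonal entries.
\end{proof}

In particular, let $\mu$ be the infimum of $\|E\|_\infty$ over all ellipsoids
containing the columns. Together with Theorem~\ref{thm:ub}, the above gives
the geometric characterization of~\cite{NT}:
\[
  \frac{\mu}{20H}\le\hvecdisc(A)\le\mu,
  \qquad
  \frac{\mu}{20H}\le\herdisc(A)\le5\sqrt{2\ln2m}\;\mu .
\]

\section{Conclusion}

The approximation guarantees of Nikolov and Talwar, witness included, follow
from greedy orthogonalization, two formulas for updating an inverse, and an
inequality for convex functions of one variable. We have not improved the
approximation ratio, and no argument that compares $\herdisc$ with $\mu$
alone can do so, because both comparisons are asymptotically
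tight~\cite{MNT}.

Lemma~\ref{lm:signs} only shows that good signs exist. This is all that the
approximation algorithm requires, and such signs can be computed by other
means~\cite{BDGL,AA}. It would be interesting to know whether the functions
$f_j$ in its proof can be replaced by ones that are easy to evaluate.

\end{document}
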